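\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Vanishing discount and general domain perturbations]{Vanishing discount and the additive eigenvalue under general perturbations of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the convex state-constraint problem $\phi(\lambda)u_\lambda+H(x,Du_\lambda)=0$ on open sets $\Omega_\lambda$ obtained, to first order, by moving the boundary of a bounded Lipschitz domain by $r(\lambda)V$, where $V$ is any continuous vector field. Earlier work treats dilations of star-shaped domains. Assuming regularity of $H$ only near the boundary, we prove that the normalized solutions converge when $r/\phi$ has a finite limit, and we obtain a Hadamard formula for the additive eigenvalue. Both limits are expressed through boundary measures attached to Mather measures. When $r/\phi\to\infty$, we prove convergence modulo constants for a generic velocity that moves the eigenvalue. We also show that the hypotheses cannot be dropped. For dilations of a ball in dimension at least two, convergence holds for all smooth mechanical Hamiltonians if and only if $r/\phi$ has a finite limit. If the critical level sets of $H$ contain segments, convergence can fail for a smooth $H$ even when $r=\phi$.
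\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain, and let $\Omega_\lambda$, $\lambda>0$, be open sets that differ from $\Omega$ in a layer of width $O(|r(\lambda)|)$. Let $\phi(\lambda)>0$, and suppose that $\phi(\lambda)$ and $r(\lambda)$ tend to $0$ as $\lambda\to0^+$. We are interested in the limit of the solutions to
\begin{equation}\label{Sl}
\begin{cases}
\phi(\lambda)u_\lambda+H(x,Du_\lambda)\le0&\text{in }\Omega_\lambda,\\
\phi(\lambda)u_\lambda+H(x,Du_\lambda)\ge0&\text{on }\Ob_\lambda.
\end{cases}\tag{$S_\lambda$}
\end{equation}
The additive eigenvalue of a Hamiltonian $F$ in an open set $O$ is
\[
c(F,O)=\inf\{a\in\R: F(x,Dw)\le a\text{ has a subsolution in }O\}.
\]
We write $c(\lambda)=c(H,\Omega_\lambda)$ and $c=c(0)=c(H,\Omega)$. The limiting problem is
\begin{equation}\label{S0}
\begin{cases}
H(x,Du)\le c&\text{in }\Omega,\\
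H(x,Du)\ge c&\text{on }\Ob.
\end{cases}\tag{$S_0$}
\end{equation}
It has many solutions, and the one that is selected depends on
\[
\gamma=\lim_{\lambda\to0^+}\frac{r(\lambda)}{\phi(\lambda)}.
\]

Tu \cite{Tu} studied the dilations $\Omega_\lambda=(1+r(\lambda))\Omega$ of a strictly star-shaped domain, for Hamiltonians whose Lagrangian is $C^1$ in $x$. He proved that $u_\lambda+c/\phi(\lambda)$ converges when $\gamma$ is finite, and he computed the one-sided derivatives of $c(\lambda)$. The natural full statement would allow any domain and any direction of perturbation, any $\gamma\in[-\infty,\infty]$, and any smooth convex coercive $H$. We examine each of these three extensions. The first holds on all Lipschitz domains. The second fails for every prescribed pair of rates with $\gamma=\pm\infty$, although it holds for generic perturbations that move the eigenvalue. The third holds if the critical level sets of $H$ contain no segment, and fails in general.

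\subsection{Assumptions}
Let $U$ be a bounded open set containing $\Ob$ and every $\Ob_\lambda$. No continuity in $\lambda$ is assumed, so all results also hold along sequences. The conditions on the domains are as follows.
\begin{itemize}
\item[(A1)] $\Omega$ is bounded, open and connected, and is locally the region below a Lipschitz graph.
\item[(A2)] There are $V\in C_c(\R^n;\R^n)$ and $e(\lambda)=o(|r(\lambda)|)$ such that every point of $\Omega_\lambda$ is within $e(\lambda)$ of $(I+r(\lambda)V)(\Ob)$, and every point of $\R^n\setminus\Omega_\lambda$ is within $e(\lambda)$ of $(I+r(\lambda)V)(\R^n\setminus\Omega)$.
\item[(A3)] (Used only when $\gamma$ is infinite.) There is $C$ such that any $x,y\in\Omega_\lambda$ are joined in $\Omega_\lambda$ by a path of length at most $C|x-y|$.
\end{itemize}

\begin{rem}
The domains of \cite{Tu} satisfy a uniform cone condition, hence (A1). Condition (A2) holds if $\Omega_\lambda$ is the image of $\Omega$ under a homeomorphism of $\R^n$ of the form $I+rV+o(r)$, with the error measured in the uniform norm. If $\partial\Omega$ is $C^1$, with outer normal $\nn$ and signed distance $d_\Omega$ (negative inside), it holds for any open sets squeezed between $\{d_\Omega<rg\pm o(r)\}$ with $g$ continuous. In that case $V=g\nn$ on $\partial\Omega$. Thus $\Omega_\lambda$ may be irregular or disconnected. We always take $u_\lambda$ to be the maximal subsolution in $\Omega_\lambda$, which is the unique solution of \eqref{Sl} when $\Omega_\lambda$ is a Lipschitz domain.
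\end{rem}

The Hamiltonian is continuous on $\overline U\times\R^n$, and we use the following conditions.
\begin{itemize}
\item[(H1)] $H(x,\cdot)$ is convex for every $x$.
\item[(H2)] $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[(H3)] There is an open set $N$ with $\partial\Omega\subset N\subset U$ such that, for every $R>0$, $H$ is Lipschitz on $N\times B_R$ and there is a modulus $\omega_R$ with
\begin{multline*}
\qquad H\big((1-\theta)x+\theta y,(1-\theta)p+\theta q\big)\le(1-\theta)H(x,p)+\theta H(y,q)\\
+\theta(1-\theta)|x-y|\,\omega_R\big(|x-y|+|p-q|\big)
\end{multline*}
whenever $[x,y]\subset N$, $p,q\in B_R$ and $\theta\in[0,1]$.
\item[(H4)] For $x\in N\cap\Ob$, the set $\{p:H(x,p)=c\}$ contains no nontrivial segment.
\end{itemize}

\begin{rem}
Condition (H3) is a form of semiconvexity with a modulus (compare \cite{CS}). It holds if $D_xH$ is continuous near $\partial\Omega$: use convexity in $p$ at the intermediate point, and then the mean value theorem in $x$. It is preserved by suprema of families with common bounds. It therefore holds for Bellman Hamiltonians $\max_{a\in A}\{b(x,a)\cdot p-\ell(x,a)\}$ with $A$ compact and $b,\ell,D_xb,D_x\ell$ continuous.

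Condition (H4) holds if $H(x,\cdot)$ is strictly convex and, by (H2), if it is real analytic. Both conditions hold for $a(x)|p-b(x)|-W(x)$ with $a>0$ and $a,b,W$ of class $C^1$ near $\partial\Omega$.
\end{rem}

The regularity hypothesis of \cite{Tu} concerns $L(x,v)=\sup_p(p\cdot v-H(x,p))$:
\begin{itemize}
\item[(L)] $L$ is finite, and $L$ and $D_xL$ are continuous on $U\times\R^n$.
\end{itemize}
By Lemma \ref{lem:L}, dilations under (L) are a special case of the following setting, where (H4) is not assumed.
\begin{itemize}
\item[(D)] (A1) and (H1)--(H3) hold, with $N\supset\Ob$ and with $\omega_R(|x-y|)$ in place of $\omega_R(|x-y|+|p-q|)$. Moreover $\Omega_\lambda=(1+r(\lambda))\Omega$, and $V\in C_c^\infty(N;\R^n)$ equals $x$ near $\Ob$.
\end{itemize}

\subsection{Literature on vanishing discount and changing domains}
State constraints were introduced by Soner \cite{So} and developed by Capuzzo-Dolcetta and Lions \cite{CL}. The vanishing discount limit was established on closed manifolds by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and on fixed domains with state constraints by Ishii, Mitake and Tran \cite{IMT}. On closed manifolds, Chen \cite{Ch} added a potential of the size of the discount, and \cite{CFZZ,NZ} treat nonlinear discounts.

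The closest works are \cite{Tu} and its extension by Tu and Zhang \cite{TZ} to Hamiltonians that are nonlinear in $u$. Both concern dilations of star-shaped domains. In \cite{TZ} the case $\Omega_\lambda=(I+\lambda V)\Omega$ with a smooth field $V$ is left for future work. Derivatives of the eigenvalue under dilations were obtained for viscous equations in \cite{BKT}. For more general perturbations, Han and Tu \cite{HT} recently proved continuity estimates for the eigenvalue in terms of the Hausdorff distance and the reach. We know of no earlier derivative formula or selection theorem for this problem beyond dilations.

\subsection{Main results}
We use Mather measures that record the momentum, as in \cite{CGT}. Let $D^-H$ be the Fr\'echet subdifferential in $(x,p)$. Let $\Gamma$ be the set of $(x,p,\xi,v)\in\Ob\times\R^{3n}$ such that
\[
H(x,p)=c,\qquad v\in\partial_pH(x,p),\qquad |\xi|\le C_0,\qquad (\xi,v)\in D^-H(x,p)\ \text{ if }x\in N.
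\]
Here $C_0$ is so large that the bound on $\xi$ is automatic for $x\in N$. For $x\notin N$ the variable $\xi$ plays no role. Write $\langle\mu,f\rangle=\int f\,d\mu$, and let $\cM$ be the set of probability measures on $\Gamma$ with
\begin{equation}\label{eq:M}
\langle\mu,p\cdot v\rangle=0,\qquad\langle\mu,v\cdot D\psi(x)\rangle=0\quad\text{for all }\psi\in C^1(\R^n).
\end{equation}
The $x$-marginal of $\mu$ is denoted by $m_\mu$. For $X\in C_c^\infty(N;\R^n)$ we set
\[
G_X(x,p,\xi,v)=\xi\cdot X(x)-p\cdot DX(x)v,\qquad R_\mu(X)=\langle\mu,G_X\rangle .
\]
Our first result is that $R_\mu$ lives on the boundary and does not involve derivatives of $X$.

\begin{thm}\label{thm:R}
Assume {\rm(H1)--(H4)} and {\rm(A1)}. Then $\cM$ is nonempty and weakly compact, and there is $C$ such that
\[
|R_\mu(X)|\le C\max_{\partial\Omega}|X|\qquad\text{for all }\mu\in\cM,\ X\in C_c^\infty(N;\R^n).
\]
Hence $R_\mu$ is an $\R^n$-valued measure on $\partial\Omega$, and $R_\mu(V)$ is defined for every continuous $V$. If $\partial\Omega$ is $C^1$, then $R_\mu(V)=\int_{\partial\Omega}V\cdot\nn\,d\pi_\mu$ for a nonnegative measure $\pi_\mu$.
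\end{thm}

One may think of $R_\mu$ as the mean force that the minimizing trajectories exert on the wall. Let $\cS$ be the set of subsolutions of $H(x,Dw)\le c$ in $\Omega$. For a continuous field $Y$, put
\[
\cE^Y=\{w\in\cS:\ R_\mu(Y)+\langle\mu,w\rangle\le0\ \text{ for all }\mu\in\cM\},\qquad u^Y=\sup_{w\in\cE^Y}w.
\]

\begin{thm}\label{thm:first}
Assume {\rm(H1)--(H4)}, {\rm(A1)}, {\rm(A2)} and $\gamma\in\R$. Then
\[
u_\lambda+\frac{c(0)}{\phi(\lambda)}\longrightarrow u^{\gamma V}\qquad\text{locally uniformly in }\Omega.
\]
The limit belongs to $\cE^{\gamma V}$ and solves \eqref{S0}.
\end{thm}

Theorem \ref{thm:contact} gives the corresponding result for the nonlinear equations of \cite{TZ}. For the eigenvalue we have the following Hadamard formula.

\begin{thm}\label{thm:eig}
Assume {\rm(H1)--(H4)}, {\rm(A1)}, {\rm(A2)} and $r(\lambda)>0$. Then
\[
\lim_{\lambda\to0^+}\frac{c(\lambda)-c(0)}{r(\lambda)}=c'(V):=\max_{\mu\in\cM}R_\mu(V).
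\]
If instead $r(\lambda)<0$, the limit is $\min_{\mu\in\cM}R_\mu(V)$.
\end{thm}

For finite $\gamma$, the second normalization $u_\lambda+c(\lambda)/\phi(\lambda)$ converges to $u^{\gamma V}+c'(\gamma V)$; see Section \ref{sec:eig}. We turn to $\gamma=+\infty$. The case $\gamma=-\infty$ reduces to it on replacing $(r,V)$ by $(-r,-V)$. Set
\[
\cM(V)=\{\mu\in\cM:R_\mu(V)=c'(V)\},\qquad S(x,z)=\sup_{w\in\cS}\big(w(x)-w(z)\big).
\]

\begin{thm}\label{thm:inf}
Assume {\rm(H1)--(H4)}, {\rm(A1)--(A3)} and $\gamma=+\infty$. The following limits are locally uniform in $\Omega$.
\begin{itemize}
\item[(i)] If a point $z$ lies in $\supp m_\mu$ for every $\mu\in\cM(V)$, then $u_\lambda-u_\lambda(x_0)\to S(\cdot,z)-S(x_0,z)$ for each $x_0\in\Omega$.
\item[(ii)] If all $\mu\in\cM(V)$ have the same marginal $m_\mu=m$, then $u_\lambda+c(\lambda)/\phi(\lambda)$ converges to the largest $w\in\cS$ with $\int w\,dm\le0$.
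\item[(iii)] There is a dense $G_\delta$ set $\mathcal G\subset C(\partial\Omega;\R^n)$, independent of $\phi$ and $r$, such that the hypothesis of {\rm(i)} holds whenever $V|_{\partial\Omega}\in\mathcal G$ and $c'(V)\ne0$.
\end{itemize}
\end{thm}

The next statement contains \cite[Theorems 1.2 and 1.4]{Tu} and removes star-shapedness from them.

\begin{thm}\label{thm:D}
In the setting {\rm(D)}, the conclusions of Theorems \ref{thm:first}, \ref{thm:eig} and \ref{thm:inf}{\rm(i),(ii)} hold without {\rm(H4)}, with $R_\mu(V)=\langle\mu,\xi\cdot x\rangle$. Under {\rm(L)} this equals $\langle\mu,-x\cdot D_xL(x,v)\rangle$.
\end{thm}

The last two theorems show the limits of these results. The divergence example in \cite[Theorem 1.8]{Tu} uses a piecewise linear potential, which violates (L), and a discount $\phi$ constructed from $r$. We allow any prescribed rates and use smooth potentials. Note that if $u_\lambda-u_\lambda(0)$ diverges, then so does every normalization of $u_\lambda$ by constants.

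\begin{thm}\label{thm:iff}
Let $n\ge2$, let $\Omega$ be the unit ball, and let $\Omega_\lambda=(1+r(\lambda))\Omega$. For given $\phi$ and $r$, the following are equivalent.
\begin{itemize}
\item[(a)] $u_\lambda-u_\lambda(0)$ converges locally uniformly for every $H=|p|^2-W(x)$ with $W\in C^\infty(\R^n)$.
\item[(b)] $r(\lambda)/\phi(\lambda)$ has a finite limit.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:flat}
Let $\phi(\lambda)=r(\lambda)=\lambda$. In each of the following situations there is $H\in C^\infty$ satisfying {\rm(H1)--(H3)} for which neither $(c(\lambda)-c(0))/\lambda$ nor $u_\lambda+c(0)/\lambda$ converges.
\begin{itemize}
\item[(i)] $\Omega$ is the unit disc in $\R^2$ and $\Omega_\lambda=(1+\lambda)\Omega$. Here $u_\lambda-u_\lambda(0)$ diverges as well.
\item[(ii)] $\Omega$ is a suitable Lipschitz domain in $\R^3$, and $\Omega_\lambda=(I+\lambda V)\Omega$ with $V$ linear. Here $H$ also satisfies {\rm(L)}.
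\end{itemize}
\end{thm}

\begin{rem}
By (ii), hypothesis (L) does not suffice beyond dilations, so (H4) cannot be omitted. By (i), smoothness of $H$ cannot replace (L) even for dilations. In the arXiv version of \cite[Theorem 1.3]{TZ}, differentiability in $x$ is imposed on $H$, and $L$ is taken to inherit it. Part (i) shows that it has to be assumed of $L$ itself.

Nor can (H3) be weakened to Lipschitz continuity. On the ball, take $H=|p|^2+k(|x|)$ with $k$ increasing, Lipschitz and without right derivative at $1$. Then $c(\lambda)=k(1+\lambda)$ and $u_\lambda=-c(\lambda)/\lambda$ on $\partial\Omega_\lambda$, so both limits fail to exist.

Perturbations without a continuous first-order velocity, such as rapidly oscillating boundaries of amplitude $r$, are not treated here.
\end{rem}

The positive results rest on a separation argument, in the tradition of the duality method of \cite{IMT,Tu}. We apply it to the linearized inequality on $\Gamma$. This produces a corrector, which we use in the manner of a perturbed test function \cite{Ev}. No discounted measures are needed; \cite{NZ} avoids them in a different way, through calibrated curves. The proof of Theorem \ref{thm:inf}(iii) follows the idea of Ma\~n\'e's generic uniqueness theorem \cite{Ma}. The examples in Theorem \ref{thm:flat} exploit non-uniqueness of multipliers, a known obstacle to differentiating value functions in parametric optimization \cite{BS}.

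\subsection{Organization of the paper}
Section \ref{sec:pre} collects facts on subsolutions, Mather measures and the sets $\Omega_\lambda$. Theorems \ref{thm:R}, \ref{thm:first} and \ref{thm:flat} are proved in Section \ref{sec:first}, and Theorem \ref{thm:eig} in Section \ref{sec:eig}. Section \ref{sec:second} contains the proofs of Theorems \ref{thm:inf}, \ref{thm:D} and \ref{thm:iff}. Two lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}
From now on (A1) and (H1)--(H3) are in force, and we often omit the argument $\lambda$.

\subsection{State-constraint solutions}
A subsolution in an open set is a locally Lipschitz function that satisfies the inequality almost everywhere. For convex coercive Hamiltonians this agrees with the viscosity notion, and it is stable under maxima and locally uniform limits (see \cite{Tr}). A function $u\in C(\overline O)$ is a supersolution on $\overline O$ if the reverse inequality holds, with $D\psi$ in place of $Du$, at each local minimum of $u-\psi$ relative to $\overline O$, for all $\psi\in C^1(\R^n)$.

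Call $O$ \emph{quasiconvex} if it has the path property in (A3). Lipschitz domains are quasiconvex. Hence the functions in $\cS$ are equi-Lipschitz on $\Ob$, and $\cS\ne\emptyset$ by the Arzel\`a--Ascoli theorem.

The next lemma uses the inward displacement of \cite{So}; for $C^1$ domains, compare the inf--max formula of \cite{HT}. Its proof is in the Appendix.

\begin{lem}\label{lem:smooth}
{\rm(i)} There are $Z\in C_c^\infty(N;\R^n)$ and $\kappa>0$ such that, for all small $t>0$,
\[
B(x-tZ(x),\kappa t)\subset\Omega\quad(x\in\Ob),\qquad B(x+tZ(x),\kappa t)\cap\Ob=\emptyset\quad(x\notin\Omega).
\]
{\rm(ii)} Let $F\in C(\Ob\times\R^n)$ be convex in $p$, and let $w$ be Lipschitz with $F(x,Dw)\le0$ a.e.\ in $\Omega$. For each $\eps>0$ there is $\psi\in C^\infty(\R^n)$ such that $|\psi-w|\le\eps$, $|D\psi|\le2\|Dw\|_\infty$ and $F(x,D\psi)\le\eps$ on $\Ob$.
\end{lem}

For an open set $O\subset U$ and $\delta>0$, let $u_{\delta,O}$ be the supremum of all subsolutions of $\delta u+H(x,Du)\le0$ in $O$. Thus $u_\lambda=u_{\phi,\Omega_\lambda}$. The following facts are standard.

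\begin{lem}\label{lem:sc}
\begin{itemize}
\item[(i)] $u_{\delta,O}$ is a subsolution, and $\delta|u_{\delta,O}|+|Du_{\delta,O}|\le C_H$ with $C_H$ depending only on $H$.
\item[(ii)] If $O\subset O'$, then $u_{\delta,O'}\le u_{\delta,O}$ in $O$ and $c(H,O)\le c(H,O')$.
\item[(iii)] If $O$ is quasiconvex, then $u_{\delta,O}$ is Lipschitz and is a supersolution on $\overline O$.
\item[(iv)] If $O$ is a Lipschitz domain, then $u_{\delta,O}$ is the only state-constraint solution.
\end{itemize}
\end{lem}

\begin{proof}
The constant $-\delta^{-1}\max H(\cdot,0)$ is a subsolution, and every subsolution is at most $-\delta^{-1}\min H$. By (H2), the subsolutions lying above this constant have uniformly bounded gradients. This gives (i), and (ii) follows by restriction.

For (iii), write $u=u_{\delta,O}$. Suppose that $u-\psi$ has a strict local minimum equal to $0$ at a point of $\overline O$ where $\delta u+H(x,D\psi)<0$. Replacing $u$ by $\max\{u,\psi+\eps\}$ near that point gives a larger subsolution, which is impossible.

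For (iv), Lemma \ref{lem:smooth}(ii) gives a smooth $\psi$ close to $u$ with $\delta\psi+H(x,D\psi)\le\eps$ on $\overline O$. If $\bar u$ is a supersolution on $\overline O$, testing at a minimum of $\bar u-\psi$ gives $\bar u\ge\psi-\eps/\delta$. Hence $\bar u\ge u$, and maximality gives uniqueness.
\end{proof}

\subsection{Mather measures}
Let $x\in N$ and $(\xi,v)\in D^-H(x,p)$. Dividing the inequality in (H3) by $\theta$ and letting $\theta\to0$, we get
\begin{equation}\label{eq:sub}
H(y,q)\ge H(x,p)+\xi\cdot(y-x)+v\cdot(q-p)-|y-x|\,\omega_R\big(|y-x|+|q-p|\big)
\end{equation}
for $[x,y]\subset N$ and $p,q\in B_R$. Conversely, \eqref{eq:sub} implies $(\xi,v)\in D^-H(x,p)$ and $v\in\partial_pH(x,p)$. Since \eqref{eq:sub} passes to limits, $D^-H$ has a closed graph over $N\times\R^n$. It is bounded on $N\times B_R$, and so it is everywhere nonempty by Rademacher's theorem. It follows that $\Gamma$ and $\cM$ are compact.

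The next lemma, proved in the Appendix, identifies $\cM$ with the usual Mather measures. It is needed only for the comparison with \cite{Tu}. A measure is \emph{holonomic} if it satisfies the second condition in \eqref{eq:M}.

\begin{lem}\label{lem:L}
Conditions {\rm(H1)}, {\rm(H2)} and {\rm(L)} imply {\rm(H3)} in the form required in {\rm(D)}. In that case $\xi=-D_xL(x,v)$ on $\Gamma$. The $(x,v)$-marginals of the elements of $\cM$ are exactly the compactly supported holonomic probability measures $\nu$ on $\Ob\times\R^n$ with $\langle\nu,L\rangle=-c$.
\end{lem}

\subsection{The problem on changing domains}
For $X\in C_c^\infty(N;\R^n)$ and small $s=s(\lambda)$, the map $\Phi_\lambda=I+sX$ is a diffeomorphism of $\R^n$. Composition with $\Phi_\lambda$ turns an equation with Hamiltonian $H$ on $\Phi_\lambda(\Omega)$ into the same equation on $\Omega$ with Hamiltonian
\begin{equation}\label{eq:pull}
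H_\lambda(x,p)=H\big(x+sX(x),(I+sDX(x))^{-T}p\big).
\end{equation}
General sets $\Omega_\lambda$ will be squeezed between two such smooth images of $\Omega$.

\begin{lem}\label{lem:squeeze}
Assume {\rm(A2)}. Let $t=t(\lambda)\to0^+$ and $r/t\to\sigma\in\R$. For each $\eps>0$ there are $X^\pm\in C_c^\infty(N;\R^n)$ such that $|X^\pm-\sigma V|\le C\eps$ on $\partial\Omega$, with $C$ independent of $\eps$, and
\[
(I+tX^-)\Omega\subset\Omega_\lambda\subset(I+tX^+)\Omega\qquad\text{for small }\lambda.
\]
\end{lem}

\begin{proof}
Choose $X\in C_c^\infty(N;\R^n)$ with $|X-\sigma V|<\kappa\eps/2$ on a neighborhood $N_0$ of $\partial\Omega$. Put $X^\pm=X\pm\eps Z$.

A point $y\in\Omega_\lambda$ has the form $y=x+t\sigma V(x)+o(t)$ with $x\in\Ob$, uniformly in $y$. Write $y=z+tX^+(z)$. Then $z=x+O(t)$, and so
\[
z=x-\eps tZ(x)+t(\sigma V-X)(x)+o(t).
\]
If $x\in N_0$, then $z\in B(x-\eps tZ(x),\kappa\eps t)\subset\Omega$. If $x\notin N_0$, then $x$ is at a fixed distance from $\partial\Omega$, and again $z\in\Omega$. This proves the second inclusion.

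If $y\notin\Omega_\lambda$, take $x\notin\Omega$ and write $y=z+tX^-(z)$. The same computation, with $+\eps tZ(x)$ in place of $-\eps tZ(x)$, gives $z\notin\Omega$. This proves the first inclusion.
\end{proof}

\section{The first normalization: convergence and counterexamples}\label{sec:first}

\subsection{Perturbation of subsolutions}
In this subsection $t=t(\lambda)\to0^+$, $s/t\to\sigma\in\R$, $X\in C_c^\infty(N;\R^n)$, and $H_\lambda$ is given by \eqref{eq:pull}. For $f=f(x,p)\in C(\Ob\times\R^n)$ we put
\[
\Lambda(X,f)=\sup_{\mu\in\cM}\big(R_\mu(X)+\langle\mu,f\rangle\big).
\]
The sign of $\Lambda(\sigma X,f)$ decides whether $H_\lambda+tf\le c$ has subsolutions.

\begin{prop}\label{prop:A}
Suppose that $\Lambda(\sigma X,f)<0$. For every $w\in\cS$ there are equi-Lipschitz functions $w_\lambda$, converging uniformly to $w$, such that for small $\lambda$
\[
H_\lambda(x,Dw_\lambda)+tf(x,Dw_\lambda)\le c\qquad\text{a.e.\ in }\Omega .
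\]
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that there are $\psi\in C^1(\R^n)$ and $K\in\R$ with
\begin{equation}\label{eq:corr}
\sigma G_X+f+v\cdot(D\psi(x)-Kp)<0\qquad\text{on }\Gamma .
\end{equation}
The functions $v\cdot(D\psi-Kp)$ form a linear subspace $E$ of $C(\Gamma)$. If the claim fails, the affine space $\sigma G_X+f+E$ is disjoint from the open convex cone of strictly negative functions. The Hahn--Banach theorem then gives a nonzero measure $\mu\ge0$ that vanishes on $E$ and satisfies $\langle\mu,\sigma G_X+f\rangle\ge0$. After normalization $\mu\in\cM$, contrary to the hypothesis.

\emph{Step 2.} Put $w_\lambda=w+t(\psi-Kw)$. If the conclusion fails, there are $\lambda_j\to0$ and points $x_j\in\Omega$, with $p_j=Dw(x_j)$ and $H(x_j,p_j)\le c$, at which the inequality is violated. We may assume $(x_j,p_j)\to(x,p)$. Set
\[
y_j=x_j+s_jX(x_j),\qquad q_j=(I+s_jDX(x_j))^{-T}\big(p_j+t_j(D\psi(x_j)-Kp_j)\big).
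\]
Then $H(y_j,q_j)\ge c-t_jf(x,p)-o(t_j)$. In particular $H(x,p)=c$. Moreover,
\[
\frac{y_j-x_j}{t_j}\to\sigma X(x),\qquad\frac{q_j-p_j}{t_j}\to D\psi(x)-Kp-\sigma DX(x)^Tp .
\]
If $x\in N$, choose $(\xi_j,v_j)\in D^-H(y_j,q_j)$. If $x\notin N$, then $y_j=x_j$ for large $j$, and we choose $v_j\in\partial_pH(x_j,q_j)$ and $\xi_j=0$. Along a subsequence $(\xi_j,v_j)\to(\xi,v)$, and $(x,p,\xi,v)\in\Gamma$. By \eqref{eq:sub} at $(y_j,q_j)$ in the first case, and by convexity in the second,
\[
-t_jf(x,p)-o(t_j)\le H(y_j,q_j)-H(x_j,p_j)\le\xi_j\cdot(y_j-x_j)+v_j\cdot(q_j-p_j)+o(t_j).
\]
Dividing by $t_j$ and passing to the limit contradicts \eqref{eq:corr}.
\end{proof}

It follows that $\cM\ne\emptyset$. Otherwise the proposition would apply with $X=0$ and $f=1$, and would give a subsolution at a level below $c$.

For the converse we require that
\begin{equation}\label{eq:F}
f(x,p)=f(x,q)\quad\text{whenever }x\in\Ob\text{ and }H(x,\cdot)=c\text{ on }[p,q].
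\end{equation}
This is automatic when $f$ does not depend on $p$.

\begin{prop}\label{prop:B}
Assume either {\rm(H4)}, or {\rm(D)} and $X=V$. Let $F_\lambda\in C(\Ob\times\R^n)$ be convex in $p$. Suppose that $(F_\lambda-H_\lambda)/t\to f$ locally uniformly, where $f$ satisfies \eqref{eq:F}. If $F_\lambda(x,Dw_\lambda)\le c$ has equi-Lipschitz subsolutions in $\Omega$ along a sequence $\lambda\to0$, then $\Lambda(\sigma X,f)\le0$.
\end{prop}

\begin{proof}
Lemma \ref{lem:smooth}(ii), applied to $F_\lambda-c$ with $\eps=t^2$, gives smooth functions $\psi_\lambda$ whose gradients are uniformly bounded on $\Ob$ and which satisfy
\begin{equation}\label{eq:psi}
H_\lambda(x,D\psi_\lambda)+tf(x,D\psi_\lambda)\le c+o(t)\qquad\text{uniformly on }\Ob .
\end{equation}
The function $e_\lambda=v\cdot(D\psi_\lambda(x)-p)$ has integral zero against every $\mu\in\cM$. It therefore suffices to show that
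\[
\limsup_{\lambda\to0}\ \max_\Gamma\Big(\frac{e_\lambda}{t}+\sigma G_X+f\Big)\le0 .
\]
Suppose not. Along a subsequence there are points $(x_j,p_j,\xi_j,v_j)\to(x,p,\xi,v)$ of $\Gamma$ at which this expression is at least some $\eps>0$. Let $e_j$ be the value of $e_{\lambda_j}$ there, and set
\[
y_j=x_j+s_jX(x_j),\qquad q_j=(I+s_jDX(x_j))^{-T}D\psi_{\lambda_j}(x_j).
\]
We may assume $q_j\to q$. By \eqref{eq:psi}, $H(x,q)\le c$. Since $e_j\ge-Ct_j$, we also have $v\cdot(q-p)\ge0$. For $p'\in[p,q]$, convexity now gives
\[
c\ge H(x,p')\ge c+v\cdot(p'-p)\ge c .
\]
Thus $H(x,\cdot)=c$ on $[p,q]$, $v\cdot(q-p)=0$ and $f(x,q)=f(x,p)$.

We claim that
\begin{gather}
H(y_j,q_j)\ge c+s_j\,\xi_j\cdot X(x_j)+v_j\cdot(q_j-p_j)-o(t_j),\label{eq:low}\\
q\cdot DX(x)v=p\cdot DX(x)v.\label{eq:same}
\end{gather}
If $x\notin N$, then $X$ vanishes near $x$, so \eqref{eq:same} is trivial and \eqref{eq:low} is convexity. If $x\in N$ and (H4) holds, then $q=p$. This gives \eqref{eq:same} and makes the error in \eqref{eq:sub} of size $o(t_j)$. In the setting (D) that error is $o(t_j)$ in any case, and \eqref{eq:same} holds because $DX(x)=I$ and $v\cdot(q-p)=0$.

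By the definition of $q_j$ we have $v_j\cdot(q_j-p_j)=e_j-s_j\,q_j\cdot DX(x_j)v_j$. Combining this with \eqref{eq:psi}, \eqref{eq:low} and \eqref{eq:same} yields
\[
\frac{e_j}{t_j}+\sigma G_X(x,p,\xi,v)+f(x,p)\le o(1),
\]
a contradiction.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Suppose that $Y\in C_c^\infty(N;\R^n)$ satisfies $(I+tY)\Omega\subset\Omega$ for small $t>0$. For $w\in\cS$, the functions $w\circ(I+tY)$ are subsolutions at level $c$ for the Hamiltonians \eqref{eq:pull} built from $Y$ and $s=t$. Proposition \ref{prop:B} with $f=0$ gives $R_\mu(Y)\le0$ for all $\mu\in\cM$.

By Lemma \ref{lem:smooth}(i), this applies to $Y=\pm X-aZ$ whenever $a\kappa>\max_{\partial\Omega}|X|$. Therefore
\[
|R_\mu(X)|\le\kappa^{-1}\max_\Gamma|G_Z|\,\max_{\partial\Omega}|X|.
\]
By density and the Riesz theorem, $R_\mu$ is a vector measure on $\partial\Omega$.

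If $\partial\Omega$ is $C^1$, the first paragraph applies to every smooth $Y$ with $Y\cdot\nn<0$ on $\partial\Omega$. By density, $R_\mu(Y)\le0$ for every continuous $Y$ with $Y\cdot\nn\le0$. Hence $R_\mu$ vanishes on tangential fields, and $g\mapsto R_\mu(g\nn)$ is a nonnegative measure.
\end{proof}

We record three consequences. First, by uniform approximation, $\mu\mapsto R_\mu(Y)$ is continuous on $\cM$ for every continuous $Y$. Thus $\Lambda(Y,f)$ is defined for such $Y$, and the supremum is attained. Second, the definition of $R_\mu$ gives $\supp R_\mu\subset\supp m_\mu$. Third, since $\cS$ is invariant under adding constants,
\begin{equation}\label{eq:lip}
|\Lambda(Y,f)-\Lambda(Y',f)|+\|u^Y-u^{Y'}\|_\infty\le C\max_{\partial\Omega}|Y-Y'|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:first}]
\emph{Step 1.} Suppose first that $\Omega_\lambda=\Phi_\lambda(\Omega)$, where $\Phi_\lambda=I+sX$ and $s/\phi\to\sigma$. We take $t=\phi$. The function $\tilde u_\lambda=u_\lambda\circ\Phi_\lambda+c/\phi$ is the maximal subsolution of
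\begin{equation}\label{eq:tilde}
\phi u+H_\lambda(x,Du)\le c\qquad\text{in }\Omega,
\end{equation}
and the family $\tilde u_\lambda$ is equi-Lipschitz.

The set $\cE^{\sigma X}$ is nonempty, since we may subtract a large constant from any element of $\cS$. Let $w\in\cE^{\sigma X}$ and $\eps>0$. Proposition \ref{prop:A} with $f=w-\eps$ gives $w_\lambda\to w$ with $H_\lambda(x,Dw_\lambda)+\phi(w-\eps)\le c$. For small $\lambda$, the function $w_\lambda-2\eps$ is then a subsolution of \eqref{eq:tilde}. Hence
\begin{equation}\label{eq:liminf}
\liminf_{\lambda\to0}\ \min_{\Ob}(\tilde u_\lambda-w)\ge0 .
\end{equation}

If $\tilde u_\lambda\ge M$ on $\Ob$ along a sequence, Proposition \ref{prop:B} with $F_\lambda=H_\lambda+\phi M$ gives $M\le-\Lambda(\sigma X,0)$. So the family is bounded for small $\lambda$. Let $u$ be the uniform limit of a subsequence. By stability and Lemma \ref{lem:sc}(iii), $u$ solves \eqref{S0}. Proposition \ref{prop:B} with $F_\lambda=H_\lambda+\phi\tilde u_\lambda$ gives $u\in\cE^{\sigma X}$. Together with \eqref{eq:liminf}, this shows $u=u^{\sigma X}$. Thus $\tilde u_\lambda\to u^{\sigma X}$ uniformly, and $u_\lambda+c/\phi\to u^{\sigma X}$ locally uniformly.

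\emph{Step 2.} In general, take $X^\pm$ from Lemma \ref{lem:squeeze} with $t=\phi$ and $\sigma=\gamma$. By Lemma \ref{lem:sc}(ii) and Step 1, on each compact subset of $\Omega$ we have
\[
u^{X^+}-o(1)\le u_\lambda+\frac c\phi\le u^{X^-}+o(1).
\]
By \eqref{eq:lip}, $\|u^{X^\pm}-u^{\gamma V}\|_\infty\le C\eps$. Letting $\eps\to0$ proves the convergence. As a uniform limit of the functions $u^{X^+}$, the function $u^{\gamma V}$ solves \eqref{S0} and belongs to $\cE^{\gamma V}$.
\end{proof}

The same argument covers nonlinear dependence on the unknown.

\begin{thm}\label{thm:contact}
Let $\gamma\in\R$, and assume either {\rm(H4)} and {\rm(A2)}, or {\rm(D)}. Let $F\in C(\overline U\times\R^n\times\R)$ satisfy $F(\cdot,\cdot,0)=H$ and the following conditions:
\begin{itemize}
\item each $F(\cdot,\cdot,\tau)$ satisfies {\rm(H1)} and {\rm(H2)};
\item $F(x,p,\tau)-\alpha_0\tau$ is nondecreasing in $\tau$, for some $\alpha_0>0$;
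\item $(F(\cdot,\cdot,\tau)-H)/\tau\to\alpha$ locally uniformly as $\tau\to0$, and $\alpha$ satisfies \eqref{eq:F}.
\end{itemize}
Let $C_\lambda=c+\zeta\phi+o(\phi)$ with $\zeta\in\R$. Then the maximal subsolution of $F(x,Du,\phi u)\le C_\lambda$ in $\Omega_\lambda$ converges locally uniformly to the largest $w\in\cS$ with $\Lambda(\gamma V,\alpha w)\le\zeta$.
\end{thm}

\begin{proof}
For large $M_0$, the constant $-M_0/\phi$ is a subsolution and every subsolution is at most $M_0/\phi$. Coercivity of $F(\cdot,\cdot,-M_0)$ then gives Lemma \ref{lem:sc}(i),(ii) for this equation. Note also that $\alpha\ge\alpha_0$.

In Step 1 above, let $\tilde u_\lambda$ be the maximal subsolution composed with $\Phi_\lambda$. Let $\tilde F_\lambda$ be the transform \eqref{eq:pull} of $F-C_\lambda+c$. If $g_\lambda\to g$ in $C(\Ob)$, then, locally uniformly,
\[
\tilde F_\lambda(x,p,\phi g_\lambda(x))=H_\lambda(x,p)+\phi\big(\alpha(x,p)g(x)-\zeta\big)+o(\phi).
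\]
Suppose that $w\in\cS$ and $\Lambda(\sigma X,\alpha w)\le\zeta$. Proposition \ref{prop:A} with $f=\alpha(w-\eps)-\zeta$ shows that $w_\lambda-2\eps$ is a subsolution, which gives \eqref{eq:liminf}. Proposition \ref{prop:B} with $F_\lambda=\tilde F_\lambda(\cdot,\cdot,\phi M)$ gives the upper bound. With $F_\lambda=\tilde F_\lambda(\cdot,\cdot,\phi\tilde u_\lambda)$ it gives $\Lambda(\sigma X,\alpha u)\le\zeta$ for each limit point $u$, and $u\in\cS$ by stability.

This settles the case (D). Under (H4) and (A2), Step 2 is unchanged, with the constant in \eqref{eq:lip} divided by $\alpha_0$.
\end{proof}

\subsection{Level sets that contain segments}
Let $h(a)=16a\sin^2(\log a)$, with $h(0)=0$. Let $\vartheta:\R\to[-1,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $-1$ on $[2,\infty)$. Call $d>0$ \emph{of type A} if $\sin\log d=0$, and \emph{of type B} if $\cos\log d=0$. Both types accumulate at $0$. If $d$ is of type A, then $h(d)=0$. Since $\log2<\pi/4$,
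\begin{equation}\label{eq:h}
h(a)\ge8a\quad\text{for }d/2\le a\le2d,\qquad\text{if $d$ is of type B}.
\end{equation}
In both examples the functions $u_\lambda$ are equi-Lipschitz. So if a normalization converges locally uniformly, its values at points $y_\lambda\in\Ob_\lambda$ with $y_\lambda\to y$ converge to the value of the limit at $y$.

\begin{proof}[Proof of Theorem \ref{thm:flat}{\rm(i)}]
Put $\varrho=|x|^2-1$, $a=e^{-1/x_2^2}$ and $d=2\lambda+\lambda^2$, so that $\Omega_\lambda=\{\varrho<d\}$. Let $\chi\in C^\infty(\R^2;[0,1])$ vanish near $0$ and near $e_1$, and equal $1$ outside $B(0,\frac14)\cup B(e_1,\frac14)$. Define
\[
H(x,p)=\Psi(p)+(\varrho-a)x_1p_1+|x|^2\varrho-h(a)-16\chi .
\]
Here $\Psi\ge0$ is smooth and convex, vanishes for $|p|\le6$, and grows fast enough for (H2). The function $h(a)$ is smooth in $x_2$, so $H\in C^\infty$. We have $H(x,0)\le0$ in $\Omega$ and $H(0,\cdot)\ge0$. Hence $c(0)=0$ and $u_\lambda(0)\le0$. Let $\lambda$ be small.

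\emph{Let $d$ be of type A.} Choose $y_\lambda\in\partial\Omega_\lambda$ with $a(y_\lambda)=d$ and $y_\lambda\to e_1$. Then $H(y_\lambda,\cdot)\ge d\ge2\lambda$. By continuity of $x\mapsto\min_pH(x,p)$, we get $c(\lambda)\ge2\lambda$ and $u_\lambda(y_\lambda)\le-2$.

Let $w$ equal $0$ for $|x|\le\frac14$, equal $-3$ for $|x|\ge\frac34$, and be affine in $|x|$ in between. In these three regions, $\lambda w+H(x,Dw)$ is at most $0$, $-3\lambda+d(1+d)$ and $12-16$, respectively. So $w$ is a subsolution and $u_\lambda(0)\ge0$. Thus
\begin{equation}\label{eq:typeA}
c(\lambda)\ge2\lambda,\qquad u_\lambda(y_\lambda)-u_\lambda(0)\le-2 .
\end{equation}

\emph{Let $d$ be of type B.} Put $w=-\frac12\vartheta(a/d)\max\{\varrho,0\}$. The factor $\vartheta'(a/d)$ vanishes unless $a\le2d$, and there $Da=o(1)$. Hence $|Dw|\le6$ in $\Omega_\lambda$. Where $\varrho<0$ we have $H(x,Dw)\le0$. Where $0<\varrho<d$,
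\[
H(x,Dw)=\vartheta(a/d)\,x_1^2(a-\varrho)+|x|^2\varrho-h(a)-16\chi .
\]
This is negative if $\chi=1$. Otherwise $x_1>\frac34$, and there are three cases.
\begin{itemize}
\item If $a\ge2d$, it is at most $-\frac9{16}d+d(1+d)\le d/2$.
\item If $d/2\le a\le2d$, it is at most $3d(1+d)-4d<0$, by \eqref{eq:h}.
\item If $a\le d/2$, then $x_2=o(1)$, and it is at most $x_1^2a+x_2^2\varrho\le d/2+o(d)$.
\end{itemize}
So $H(x,Dw)\le\frac54\lambda$ in $\Omega_\lambda$. Since $|w|\le d$, the function $w-\frac32$ is a subsolution of \eqref{Sl}. Thus
\[
c(\lambda)\le\tfrac54\lambda,\qquad u_\lambda-u_\lambda(0)\ge-\tfrac32-d .
\]
Comparison with \eqref{eq:typeA} proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}{\rm(ii)}]
Put $\rho=(x_1^2+x_2^2)^{1/2}$ and $a=\eps\exp(-(\rho^2-1)^{-2})$, where $\eps\in(0,\frac14)$ will be fixed below. Let
\[
\Omega=\{\tfrac12<\rho<2,\ -1<x_3<-ax_1\},\qquad V(x)=x_1e_3 .
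\]
With $b=\lambda-a$, we have $x_3<bx_1$ in $\Omega_\lambda$. Define
\[
H(x,p)=p_1^2+p_2^2+\Psi(p_3)+x_1p_2-x_2p_1+x_3-h(a),
\]
where $\Psi\ge0$ is smooth, convex and superlinear, and vanishes on $[-1,1]$. Condition (L) holds, because
\[
L(x,v)=\tfrac14(v_1+x_2)^2+\tfrac14(v_2-x_1)^2+\Psi^*(v_3)-x_3+h(a).
\]
Write $T=x_1\partial_2-x_2\partial_1$, and let $\lambda<\eps$ be small.

\emph{Let $\lambda$ be of type A.} The circle $K_\lambda=\{a=\lambda,\ \rho>1,\ x_3=0\}$ lies in $\Ob_\lambda$. On it $H(x,D\psi)\ge T\psi$ for smooth $\psi$, and $T\psi$ has mean zero. By Lemma \ref{lem:smooth}(ii) on $\Omega_\lambda$, it follows that $c(\lambda)\ge0$ and that the mean of $u_\lambda$ over $K_\lambda$ is nonpositive.

\emph{Let $\lambda$ be of type B.} Put $k=\frac12\vartheta(a/\lambda)$, $z=\max\{x_3,-2(a+\lambda)\}$ and
\[
w=-kx_2z-bx_2+\tfrac12kb\,x_1x_2 .
\]
In $\Omega_\lambda$ we have $x_3\le z\le bx_1$, $|kx_1|\le1$ and $|\partial_3w|\le1$. Since $T$ annihilates $k$, $b$ and $z$,
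\[
Tw+x_3\le(1-kx_1)z-bx_1+\tfrac12kb(x_1^2-x_2^2)\le-\tfrac12kb\rho^2 .
\]
If $a\notin[\lambda/2,2\lambda]$, then $kb=|b|/2\ge(a+\lambda)/6$. Otherwise $|\frac12kb\rho^2|\le|b|\le a$ and $h(a)\ge8a$. In both cases
\[
\tfrac12kb\rho^2+h(a)\ge(a+\lambda)/48.
\]
Next, $(a+\lambda)|Dk|\le C|Da|$ and $|Da|^2\le C\eps a$, with absolute constants. Hence
\[
(\partial_1w)^2+(\partial_2w)^2\le C(a+\lambda+|Da|)^2\le C\eps(a+\lambda).
\]
Fixing $\eps$ small, we obtain $H(x,Dw)\le-(a+\lambda)/100$. Thus $c(\lambda)\le-\lambda/100$. Since $|w|\le C(a+\lambda)$, the function $w+\frac1{200}$ is a subsolution of \eqref{Sl} for small $\lambda$. Therefore $u_\lambda\ge\frac1{200}-C(a+\lambda)$.

By \eqref{eq:pull}, $c(\lambda)\to c(0)$. The two cases then give $c(0)=0$ and show that $c(\lambda)/\lambda$ has no limit. A limit of $u_\lambda$ would be at least $\frac1{200}$ on the circle $\{\rho=1,\ x_3=0\}$ and would have nonpositive mean there. This is impossible.
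\end{proof}

\section{The asymptotic expansion of the eigenvalue}\label{sec:eig}
We perturb the potential together with the domain, since this is needed in Section \ref{sec:second}.

\begin{prop}\label{prop:eig}
Assume either {\rm(H4)} and {\rm(A2)}, or {\rm(D)}. Let $t\to0^+$, $r/t\to\sigma\in\R$, and $f_\lambda\to f$ in $C(\overline U)$. Then
\[
\lim_{\lambda\to0^+}\frac{c(H+tf_\lambda,\Omega_\lambda)-c}{t}=\Lambda(\sigma V,f).
\]
\end{prop}

\begin{proof}
Call the quotient $Q_\lambda$. Suppose first that $\Omega_\lambda=\Phi_\lambda(\Omega)$, where $\Phi_\lambda=I+sX$ and $s/t\to\sigma'$. The eigenvalue in question is that of $H_\lambda+tf_\lambda\circ\Phi_\lambda$ in $\Omega$, and $f_\lambda\circ\Phi_\lambda\to f$ uniformly.

If $a>\Lambda(\sigma'X,f)$, Proposition \ref{prop:A} applied to $f-a$ gives $\limsup Q_\lambda\le a$. If $a>\liminf Q_\lambda$, then $H_\lambda+t(f_\lambda\circ\Phi_\lambda-a)\le c$ has subsolutions along a sequence, and they are equi-Lipschitz by (H2). Proposition \ref{prop:B} gives $\Lambda(\sigma'X,f)\le a$. Hence $Q_\lambda\to\Lambda(\sigma'X,f)$. This settles the case (D).

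In general, Lemma \ref{lem:squeeze} and the monotonicity of the eigenvalue in the domain give
\[
\Lambda(X^-,f)\le\liminf Q_\lambda\le\limsup Q_\lambda\le\Lambda(X^+,f).
\]
We let $\eps\to0$ and use \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
Take $t=|r|$ and $f_\lambda=0$ in Proposition \ref{prop:eig}.
\end{proof}

For finite $\gamma$, the choice $t=\phi$ gives $(c(\lambda)-c)/\phi\to c'(\gamma V)$. With Theorem \ref{thm:first}, this shows that $u_\lambda+c(\lambda)/\phi\to u^{\gamma V}+c'(\gamma V)$.

\section{The second normalization: convergence and a counterexample}\label{sec:second}

\subsection{Convergence when the domain moves faster than the discount}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Put $\hat u_\lambda=u_\lambda+c(\lambda)/\phi$. This is the maximal subsolution of $\phi u+H(x,Du)\le c(\lambda)$ in $\Omega_\lambda$. By (A3) these functions are equi-Lipschitz, and we extend them to $\overline U$ with the same constant. We first show that
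\begin{equation}\label{eq:fix}
c(H+\phi\hat u_\lambda,\Omega_\lambda)=c(\lambda).
\end{equation}
The subsolution $\hat u_\lambda$ gives the inequality $\le$. Suppose that $H(x,Dw)+\phi\hat u_\lambda\le c(\lambda)-\eps$ for some $w$ and some $\eps>0$. Then $w$ is bounded by (A3), and after adding a constant, $\sup_{\Omega_\lambda}(w-\hat u_\lambda)=\eps/\phi$. This gives $\phi w+H(x,Dw)\le c(\lambda)$, contrary to maximality.

By \eqref{eq:fix}, $\inf_{\Omega_\lambda}\hat u_\lambda\le0\le\sup_{\Omega_\lambda}\hat u_\lambda$. The family is therefore precompact in $C(\overline U)$. Let $\hat u_\lambda\to u$ along a sequence $\lambda\to0$. Then $u\in\cS$ by stability, and it remains to identify $u$.

(i) Fix $w\in\cS$ and $\eps>0$, and put $f(x)=-\max\{\eps-|x-z|,0\}$. Each $\mu\in\cM$ satisfies $R_\mu(V)<c'(V)$ or $\langle\mu,f\rangle<0$. Since $f\le0$ and the supremum is attained, $\Lambda(V,f)<c'(V)$. Choose $a$ strictly between these two numbers. By Lemma \ref{lem:squeeze} and \eqref{eq:lip}, there is $X\in C_c^\infty(N;\R^n)$ with $\Lambda(X,f)<a$ and $\Omega_\lambda\subset\Phi_\lambda(\Omega)$, where $\Phi_\lambda=I+rX$.

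Proposition \ref{prop:A} with $s=t=r$, followed by Lemma \ref{lem:smooth}(ii), gives smooth functions $\psi_\lambda\to w$, uniformly on $\Ob$, with
\[
H_\lambda(x,D\psi_\lambda)+r(f(x)-a)\le c+r^2\qquad\text{on }\Ob .
\]
Let $y_\lambda$ minimize $\hat u_\lambda-\psi_\lambda\circ\Phi_\lambda^{-1}$ over $\Ob_\lambda$, and write $y_\lambda=\Phi_\lambda(x_\lambda)$ with $x_\lambda\in\Ob$. By Lemma \ref{lem:sc}(iii), Theorem \ref{thm:eig} and $\phi=o(r)$,
\[
H_\lambda(x_\lambda,D\psi_\lambda(x_\lambda))\ge c(\lambda)-\phi\hat u_\lambda(y_\lambda)=c+rc'(V)+o(r).
\]
Thus $f(x_\lambda)\le a-c'(V)+o(1)<0$, which means $|x_\lambda-z|<\eps$.

In the limit, $u-w$ attains its minimum over $\Ob$ within distance $\eps$ of $z$. Since $\eps$ is arbitrary,
\begin{equation}\label{eq:minz}
u(x)-w(x)\ge u(z)-w(z)\qquad\text{for all }x\in\Ob,\ w\in\cS .
\end{equation}
As $u\in\cS$, this says that $u-u(z)=S(\cdot,z)$, and (i) follows.

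(ii) The function
\[
\theta\longmapsto r^{-1}\big(c(H+r\theta\hat u_\lambda,\Omega_\lambda)-c(\lambda)\big)
\]
is convex, as one sees by taking convex combinations of subsolutions. It vanishes at $\theta=0$ and, by \eqref{eq:fix}, at $\theta=\phi/r$. So it is nonnegative outside $[0,\phi/r]$. By Proposition \ref{prop:eig}, $\Lambda(V,\theta u)\ge c'(V)$ for every $\theta\ne0$. If $\mu_\theta$ attains $\Lambda(V,\theta u)$, then
\[
\theta\langle\mu_\theta,u\rangle\ge c'(V)-R_{\mu_\theta}(V)\ge0 .
\]
The limit points of $\mu_\theta$ as $\theta\to0$ therefore lie in $\cM(V)$. Letting $\theta\to0$ from both sides gives $\int u\,dm=0$.

Inequality \eqref{eq:minz} holds for every $z\in\supp m$. Integrating it in $z$ gives $u\ge w-\int w\,dm$ for all $w\in\cS$. Hence $u$ is the largest element of $\cS$ whose integral against $m$ is nonpositive.

(iii) The function $c'$ is convex and continuous on $C(\partial\Omega;\R^n)$. By Mazur's theorem \cite[Theorem 1.20]{Ph}, a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ set. Let $\mathcal G$ be this set for $c'$.

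If $\mu\in\cM(V)$, then $c'(V+\theta Y)\ge c'(V)+\theta R_\mu(Y)$ for all $\theta$ and $Y$. So for $V\in\mathcal G$, every $R_\mu$ with $\mu\in\cM(V)$ equals the G\^ateaux derivative $R$. If $c'(V)\ne0$, then $R\ne0$. Any $z\in\supp R$ then lies in $\supp m_\mu$ for all $\mu\in\cM(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
In the setting (D) we have $\Omega_\lambda=(I+rV)\Omega$ with $V$ smooth, and (A3) holds. Neither Lemma \ref{lem:squeeze} nor Theorem \ref{thm:R} is needed. Step 1 in the proof of Theorem \ref{thm:first}, Proposition \ref{prop:eig}, and the proof of Theorem \ref{thm:inf}(i),(ii) apply with $X=V$ and $s=r$. Finally, $G_V=\xi\cdot x-p\cdot v$ on $\Gamma$. The formulas for $R_\mu(V)$ now follow from \eqref{eq:M} and Lemma \ref{lem:L}.
\end{proof}

\subsection{Divergence for prescribed rates}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:first} shows that (b) implies (a). Suppose that (b) fails.

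\emph{Case 1: $r/\phi$ stays bounded as $\lambda\to0$.} It then has two distinct limit points $\gamma_1$ and $\gamma_2$. Take
\[
W=|x|^2(1-|x|^2)+M|x|^2(1-|x|^2)^2,\qquad M=64\max\{\gamma_1^2,\gamma_2^2\},
\]
and $N\supset\Ob$. Then $c=0$, and on $\Gamma$ we have $v=2p$ and $\xi=-DW$. By \eqref{eq:M}, the elements of $\cM$ are carried by $\{p=0\}$. Their marginals are all the probability measures on $\{0\}\cup\partial\Omega$, and $R_\mu(V)=2m_\mu(\partial\Omega)$.

Thus $\cE^{\gamma_iV}$ consists of the $w\in\cS$ with $w(0)\le0$ and $w\le-2\gamma_i$ on $\partial\Omega$. The function $2\gamma_i((1-|x|^2)^2-1)$ belongs to $\cS$ and attains both bounds. Hence $u^{\gamma_iV}-u^{\gamma_iV}(0)=-2\gamma_i$ on $\partial\Omega$. By Theorem \ref{thm:first} along two sequences, (a) fails.

\emph{Case 2: $r/\phi$ is unbounded as $\lambda\to0$.} We construct a potential whose minimum over $\Ob_\lambda$ jumps back and forth between neighborhoods of $e_1$ and $-e_1$.

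Choose $\lambda_j\to0$, $j\ge1$, and put
\[
\delta_j=\phi(\lambda_j),\qquad d_j=(1+r(\lambda_j))^2-1,\qquad\tau_j=4^{-j}|d_j|.
\]
By taking the sequence sparse enough, we can arrange that all $d_j$ have the same sign $\iota\in\{\pm1\}$ and that
\[
|d_j|\le\frac{2^{-j^2}}{100},\qquad\sum_{k>j}|d_k|\le\frac{\tau_j}8,\qquad\frac{\delta_j}{\tau_j}\to0 .
\]
Let $\beta\in C^\infty(\R;[0,1])$ vanish on $(-\infty,\frac14]$ and equal $1$ on $[\frac12,\infty)$. Set
\[
W(x)=(1-|x|^2)(3+\iota x_2)+\beta(1-x_1^2)+2\sum_{k\ge1}|d_k|\,\beta(4^kx_2)\,\beta\big((-1)^kx_1\big).
\]
The series converges with all its derivatives, so $W\in C^\infty(\R^n)$.

On $K_j=\Ob_{\lambda_j}=\{|x|^2\le1+d_j\}$, the first term of $W$ is at least $-3d_j-|d_j|x_2$, with equality on $\partial K_j$. Put $W_j=W+3d_j$. On $K_j$ we have
\begin{equation}\label{eq:W}
W_j\ge\tfrac34\quad\text{if }|x_1|\le\tfrac12,\qquad W_j\ge-\tfrac12\tau_j\quad\text{if }(-1)^jx_1\ge\tfrac12 .
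\end{equation}
The first bound holds because $\beta(1-x_1^2)=1$ there. The second is clear if $x_2\le4^{-j}/2$. Otherwise the $j$-th term of the series gives $W_j\ge|d_j|(2-x_2)\ge0$.

Let $y_j\in\partial K_j$ be the point with $x_2=4^{-j}$, $x_3=\dots=x_n=0$ and $(-1)^jx_1<0$. At $y_j$, the term $\beta(1-x_1^2)$ and the terms with $k\le j$ vanish. Hence $W_j(y_j)\le-\frac34\tau_j$.

Write $u_j=u_{\lambda_j}$. The subsolution inequality gives $\delta_ju_j(y_j)\le W(y_j)$, and the oscillation of $u_j$ is uniformly bounded. For large $j$ it follows that
\begin{equation}\label{eq:gap}
W-\delta_ju_j\ge W_j+\tfrac34\tau_j-C\delta_j\ge W_j+\tfrac23\tau_j\qquad\text{on }K_j .
\end{equation}

Let $g_j(x)=\eps\beta(\frac12+(-1)^jx_1)$, with $\eps>0$ fixed so that $|Dg_j|^2\le\frac12$. Its gradient vanishes for $|x_1|\ge\frac12$. At a minimum point of $u_j-g_j$ over $K_j$, the supersolution inequality gives $|Dg_j|^2\ge W-\delta_ju_j$. By \eqref{eq:W} and \eqref{eq:gap}, this point satisfies $(-1)^jx_1<-\frac12$, so $g_j$ vanishes there. Therefore $u_j\ge\min u_j+g_j$, and in particular
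\[
u_j\ge\min_{K_j}u_j+\eps\qquad\text{on }K_j\cap\{(-1)^jx_1\ge0\}.
\]

Suppose that $u_\lambda-u_\lambda(0)\to u$ locally uniformly. Since the family is equi-Lipschitz, the minima converge to $\inf_\Omega u$. Even and odd $j$ together then give $u\ge\inf_\Omega u+\eps$ on all of $\Omega$, which is absurd. So (a) fails.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
(i) By (A1), there are finitely many open sets $O_i\subset N$ covering $\partial\Omega$, unit vectors $\eta_i$, and $\kappa>0$ with the following property. For $|y|<1$ and small $t>0$,
\[
x-t(\eta_i+\kappa y)\in\Omega\quad(x\in O_i\cap\Ob),\qquad x+t(\eta_i+\kappa y)\notin\Ob\quad(x\in O_i\setminus\Omega).
\]
Take nonnegative $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i=1$ near $\partial\Omega$, and put $Z=\sum\chi_i\eta_i$.

For $x$ near $\partial\Omega$, the point $x\mp t(Z(x)+\kappa y)$ is reached from $x$ by the successive steps $\mp t\chi_i(x)(\eta_i+\kappa y)$. For small $t$, each nonzero step starts in the corresponding $O_i$. The two assertions follow. Away from $\partial\Omega$ they are clear for small $t$.

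(ii) Let $\eta$ be a standard mollifier supported in the unit ball. By (i), the function
\[
\psi_t(x)=\int w\big(x-tZ(x)-\tfrac12\kappa ty\big)\eta(y)\,dy
\]
is defined and smooth near $\Ob$. It converges to $w$ uniformly on $\Ob$. Its gradient at $x$ is $(I-tDZ(x))^T$ applied to an average of $Dw$ over points within $O(t)$ of $x$. Jensen's inequality and the uniform continuity of $F$ on compact sets give $F(x,D\psi_t)\le o(1)$, uniformly on $\Ob$. Take $t$ small and multiply by a cutoff function equal to $1$ near $\Ob$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L}]
Choose $N$ with $\Ob\subset N$ and $\overline N\subset U$. Both $H$ and $L$ are finite and continuous, so both are superlinear, uniformly on $\overline N$. For bounded arguments, the supremum in each Legendre transform can thus be restricted to a fixed ball. In particular, on $N\times B_R$, the function $H$ is a maximum of the functions $p\cdot v-L(x,v)$ over a compact set of $v$. These satisfy (H3) with a common modulus that depends only on $|x-y|$, and so does $H$.

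Let $(x,p,\xi,v)\in\Gamma$. Then $L(x,v)=p\cdot v-c$. Inequality \eqref{eq:sub}, with the modulus just obtained, gives
\[
L(y,v)\le L(x,v)-\xi\cdot(y-x)+o(|y-x|).
\]
Hence $\xi=-D_xL(x,v)$. By \eqref{eq:M}, the $(x,v)$-marginal of any $\mu\in\cM$ is holonomic and has action $-c$.

Conversely, let $\nu$ be as in the statement. By Lemma \ref{lem:smooth}(ii) there are smooth $\psi_k$ with $H(x,D\psi_k)\le c+1/k$ on $\Ob$. The functions $L+c+1/k-v\cdot D\psi_k$ are nonnegative and have $\nu$-integral $1/k$. Along a subsequence they tend to $0$ almost everywhere.

So for $\nu$-a.e.\ $(x,v)$, a cluster point $p$ of $D\psi_k(x)$ satisfies $H(x,p)\le c$ and $p\cdot v-L(x,v)=c$. It follows that $H(x,p)=c$, and that $(y,q)\mapsto q\cdot v-L(y,v)$ touches $H$ from below at $(x,p)$. Hence $(x,p,-D_xL(x,v),v)\in\Gamma$.

Thus $\nu$ is carried by the projection of the compact set $\Gamma$, and so it is the marginal of a probability measure $\mu$ on $\Gamma$. This measure is holonomic, and $\langle\mu,p\cdot v\rangle=\langle\nu,L+c\rangle=0$. Therefore $\mu\in\cM$.
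\end{proof}

\end{document}
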